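\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Ex}{\mathbb E_{\vec x}}
\newcommand{\Pf}{\mathbf P}
\newcommand{\Ef}{\mathbf E}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Xc}{\mathcal X}
\newcommand{\uZ}{\underline Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CAP}{\operatorname{Cap}}

\title{Analyticity of 3D Brownian intersection exponents\\ without a boundary Harnack principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

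\begin{document}
\maketitle

\begin{abstract}
Gao, Li, Li, Liu and Liu proved that the Brownian intersection exponent $\xi_3(k,\lambda)$ is real analytic in $\lambda\in(0,\infty)$ for every $k\ge1$. We give a short proof that needs neither a boundary Harnack principle nor a separation lemma. Its geometric input is that circles and line segments in $\Rb^3$ have zero capacity.

\bigskip
\textit{Key words and phrases: Brownian motion, intersection exponent, analyticity, polar set, transfer operator, spectral gap.}
\end{abstract}

\tableofcontents

\section{Introduction}

Lawler, Schramm and Werner \cite{LSW} showed that the planar Brownian intersection exponents are analytic. The three-dimensional case was settled more than twenty years later by Gao, Li, Li, Liu and Liu \cite{GLLLL}, who replaced conformal invariance by a boundary Harnack principle (BHP) for the complement of a Brownian trace. We show here that the ordinary, interior Harnack inequality is enough.

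We state the theorem in Section~\ref{ss:result}, discuss earlier work in Section~\ref{ss:earlier}, and describe the argument in Sections~\ref{ss:outline} and~\ref{ss:org}.

\subsection{The analyticity theorem}\label{ss:result}

Fix an integer $k\ge1$. Take independent Brownian motions $W_0,\dots,W_k$ in $\Rb^3$, with $W_0(0)=e_1:=(1,0,0)$ and $W_i(0)=0$ for $i\ge1$. Write $\tau_n^i$ for the first time at which $|W_i|=e^n$, and set
\[
Z_n:=\Pb\Big(W_0[0,\tau_n^0]\cap\bigcup_{i=1}^kW_i[0,\tau_n^i]=\varnothing\ \Big|\ W_1,\dots,W_k\Big),
\qquad
\xi_3(k,\lambda):=-\lim_{n\to\infty}\frac1n\log\Eb[Z_n^\lambda].
\]
Since $Z_n$ decreases in $n$, we only consider integer $n$.

\begin{theorem}[Analyticity; {\cite[Theorem 1.1]{GLLLL}}]\label{thm:main}
For every integer $k\ge1$, the exponent $\xi_3(k,\lambda)$ is a real analytic function of $\lambda\in(0,\infty)$.
\end{theorem}

The proof treats all $k$ at once and uses no earlier result on intersection exponents. It relies on the classical potential theory listed in Section~\ref{ss:facts} and on analytic perturbation of a simple eigenvalue. The BHP and the other geometric theorems of \cite{GLLLL} are neither used nor reproved.

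\subsection{Earlier work}\label{ss:earlier}

Lawler \cite{L98} used a separation lemma to estimate $\Eb[Z_n^\lambda]$ up to constants, and proved that the exponent is $C^2$ and strictly concave in $\lambda$. For $k=\lambda=1$, Lawler and Vermesi \cite{LV} obtained exponential convergence of the conditioned paths. In the plane, up-to-constants estimates were derived without a separation lemma in \cite{LSWsharp}.

The only previous proof of Theorem~\ref{thm:main} that we know is that of \cite{GLLLL}. It uses a cover-time estimate to find thin cones missed by the trace, and deduces a conditional separation lemma and then the BHP. A second route given there goes through twisted H\"older domains and rests on the same cones. The spectral gap is then obtained from a multi-stage coupling of weighted paths, which also requires the results of \cite{L98}.

Our argument borrows several ideas. From \cite{LSW} we take the overall plan, which is to realize $e^{-\xi}$ as a simple isolated eigenvalue of an analytic family of operators. Coupling two conditioned Brownian motions scale by scale also comes from \cite{LSW}. In \cite[Sections 5.4--5.5]{GLLLL} this coupling is combined, as it is here, with a large deviation bound of arbitrarily high rate for the number of bad scales. Two devices in Lemma~\ref{lem:glue} appear in \cite[Section 3.2]{LV}: discarding returns to a ball by starting from a maximizing point, and keeping a corridor open around a polar segment.

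On the operator side, \eqref{eq:DF} is a Doeblin--Fortet inequality \cite{DF}, and contraction in a weighted mean is familiar from products of random matrices \cite{GL}. Section~\ref{ss:gap} combines an eigenfunctional of Krein--Rutman type \cite{KR} with Doeblin's argument. See \cite{HMS} and \cite{BCGM} for asymptotic and non-conservative versions of the latter.

\subsection{Outline of the proof}\label{ss:outline}

Regard $W_1,\dots,W_k$ as an obstacle. We need to know that $W_0$, conditioned to avoid the obstacle, forgets where it started. The BHP gives a chance to couple from \emph{every} point of a good layer, however close to the obstacle. We only try to couple from the easy points.

Call a point of the sphere of radius $e^j$ \emph{blocked} if the obstacle meets a thin tube around the great circle joining it to $e^je_1$. Two conditioned motions at unblocked points can be coupled with probability bounded below, by Harnack's inequality in the tubes. Circles are polar. Hence, with no conditioning, the probability that $W_0$ is blocked on a fixed fraction of $n$ spheres decays at an exponential rate that is as large as we like when the tubes are thin. The conditioning costs only a fixed exponential rate, so this event remains negligible.

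The resulting loss of memory holds on average rather than pathwise. We therefore choose a seminorm that is itself an average, and the Doeblin--Fortet inequality follows in a few lines.

The same use of polar curves lets us glue a past to a future. This gives a Harnack inequality for the operator, with a small additive error. An elementary argument turns it into both the up-to-constants estimate and the spectral gap, so no coupling of weighted paths is needed.

\subsection{Organization of the paper}\label{ss:org}

Section~\ref{sec:prelim} defines the operator. Section~\ref{sec:memory} proves the loss of memory and introduces the function space. Section~\ref{sec:harnack} proves the Harnack inequality for the operator, and Section~\ref{sec:analytic} deduces Theorem~\ref{thm:main}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}

\paragraph{Sets.}
Let $\Bc_n:=\{y\in\Rb^3:|y|\le e^n\}$, and let $\sigma_n$ be the uniform probability measure on $\partial\Bc_n$. The $\delta$-sausage of a compact set $F$ is $B(F,\delta):=\{y:\dist(y,F)\le\delta\}$.

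\paragraph{Paths.}
Under $\Pf_y$, $W$ is a Brownian motion from $y$. We write $\tau_F:=\inf\{t\ge0:W(t)\in F\}$ and $\tau_n:=\tau_{\partial\Bc_n}$. Under $\Pb_{\vec x}$, the paths $W_1,\dots,W_k$ are independent Brownian motions from $x_1,\dots,x_k$, independent of $W$. Put
\[
\Wc_n:=\bigcup_{i=1}^kW_i[0,\tau^i_n],\qquad
\Wc_{m,n}:=\bigcup_{i=1}^kW_i[\tau^i_m,\tau^i_n],\qquad
\vec x_n:=\big(e^{-n}W_i(\tau_n^i)\big)_{1\le i\le k}.
\]
Let $\Fc_n$ be generated by these $k$ paths stopped on $\partial\Bc_n$.

\paragraph{Avoidance probabilities.}
For a compact set $A$, a point $y\in\Bc_n$, a measure $\mu$ on $\Bc_n$ and $j\le n$, let
\[
u_n(y;A):=\Pf_y(W[0,\tau_n]\cap A=\varnothing),\qquad
u_n(\mu;A):=\int u_n(y;A)\,\mu(dy),
\]
and $U_{j,n}(A):=\sup_{y\in\Bc_j}u_n(y;A)$. These quantities decrease as $n$ or $A$ increases. The function $u_n(\cdot\,;A)$ is harmonic in $\Bc_n^\circ\setminus A$. By the strong Markov property, $U_{j,n}(A)$ is also its supremum over $\partial\Bc_j$.

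\paragraph{Constants.}
The letter $C$ denotes a finite constant that depends only on $k$ and $\lambda$ and may vary between occurrences.

\subsection{Basic facts on Brownian motion}\label{ss:facts}

We use the following classical facts; see e.g.\ \cite{PS}. Newtonian capacity is normalized by $\CAP(\Bc_0)=1$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Poisson kernel.} For $y\in\Bc_{j-1}$, the density of $W(\tau_j)$ with respect to $\sigma_j$ under $\Pf_y$ is at most an absolute constant $C_0\ge1$. It tends to $1$ uniformly as $e^{-j}|y|\to0$.

\item\label{F2} \emph{Hitting probabilities.} For $|y|\ge e^j$ we have $\Pf_y(\tau_{\Bc_j}<\infty)=e^j/|y|$. For compact $F$ and $y\notin F$,
\[
\Pf_y(\tau_F<\infty)\le\CAP(F)/\dist(y,F).
\]
Capacity is monotone, subadditive, invariant under isometries and homogeneous of degree one. If $F$ is a circle or a line segment, then $\CAP(B(F,\delta))\to0$ as $\delta\to0$.

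\item\label{F3} \emph{Harnack's inequality.} For each $R$ there is $K\ge2$ with the following property. If $\gamma$ is a curve of length at most $R\delta$, and $h\ge0$ is harmonic in the interior of $B(\gamma,\delta)$, then $\max_\gamma h\le K\min_\gamma h$.
\end{enumerate}

By \ref{F1} and the strong Markov property,
\begin{equation}\label{eq:supavg}
U_{j,n}(A)\le C_0\,u_n(\sigma_a;A)\qquad\text{for integers } j<a\le n.
\end{equation}

\subsection{The transfer operator}

A \emph{state} is a triple $s=(A,\mu,\vec x)$, where $A\subseteq\Bc_0$ is compact and possibly empty, $\mu$ is a probability measure on $\Bc_0$, and $\vec x\in(\partial\Bc_0)^k$. Here $A$ is the obstacle built so far, $\mu$ is the starting law of $W$, and $\vec x$ lists the \emph{endpoints} from which the obstacle will grow. States carry the Borel structure given by the Hausdorff, weak and Euclidean topologies. We call $(\varnothing,\sigma_0,\vec x)$ a \emph{free} state.

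Under $\Pb_{\vec x}$, and with the convention $0/0=0$, define
\[
s_n:=\big(e^{-n}(A\cup\Wc_n),\,\mu_n,\,\vec x_n\big),\qquad
Z_n(s):=\frac{u_n(\mu;A\cup\Wc_n)}{u_0(\mu;A)},
\]
where $\mu_n$ is the image of $\mu$ under $y\mapsto e^{-n}y$. Stopping $W$ at $\tau_0$ shows that
\begin{equation}\label{eq:ZU}
Z_n(s)\le U_{0,n}(\Wc_n)\le1.
\end{equation}
By scaling,
\begin{equation}\label{eq:cocycle}
Z_{a+m}(s)=Z_a(s)\,\widetilde Z_m(s_a),
\end{equation}
where the tilde means that we use the paths after the times $\tau_a^i$, rescaled by $e^{-a}$. Given $\Fc_a$, these paths have law $\Pb_{\vec x_a}$, and they take $s_a$ to $s_{a+m}$ in $m$ steps.

For $\operatorname{Re}z>0$ and a bounded Borel function $f$ on states, set $T_zf(s):=\Ex[Z_1(s)^zf(s_1)]$, with $0^z=0$. By \eqref{eq:cocycle},
\[
T_z^nf(s)=\Ex[Z_n(s)^zf(s_n)],\qquad n\ge1.
\]
For $\lambda>0$, the sequence $q_n=q_n(\lambda):=\|T_\lambda^n1\|_\infty$ is non-increasing and submultiplicative. Hence
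\[
r(\lambda):=\lim_{n\to\infty}q_n(\lambda)^{1/n}\quad\text{exists, and}\quad q_n(\lambda)\ge r(\lambda)^n .
\]

To recover the setting of Section~\ref{ss:result}, start $W_1,\dots,W_k$ at the origin and consider the random state $\mathsf s:=(\Wc_0,\delta_{e_1},\vec x_0)$. Almost surely $e_1\notin\Wc_0$, so $u_0(e_1;\Wc_0)=1$ and
\begin{equation}\label{eq:original}
\Eb[Z_n^\lambda]=\Eb[T_\lambda^n1(\mathsf s)].
\end{equation}
Keep the first coordinate of $W_0$ above $2/3$ and those of the other paths below $1/3$. The gambler's ruin estimate then gives
\begin{equation}\label{eq:positive}
q_n(\lambda)\ge\Eb[Z_n^\lambda]\ge C^{-1}e^{-(k+\lambda)n}.
\end{equation}
Thus $\log r$ is finite on $(0,\infty)$. It is convex by H\"older's inequality, so $r$ is positive and continuous.

The next lemma says that a set which the obstacle is unlikely to hit contributes little to the moments.

\begin{lemma}\label{lem:rare}
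Let $\lambda>0$, let $j<n$ be integers, and let $x_1,\dots,x_k\in\Bc_j$. Then
\begin{equation}\label{eq:moment}
\Ex\big[U_{j,n}(\Wc_n)^\lambda\big]\le C_0^\lambda\,q_{n-j-1}.
\end{equation}
Moreover, for every compact $F\subseteq\Bc_j$,
\begin{equation}\label{eq:rare}
\Ex\big[U_{j,n}(\Wc_n)^\lambda;\ \Wc_n\cap F\ne\varnothing\big]
\le C_0^\lambda\,q_{n-j-1}\sum_{i=1}^k\Pf_{x_i}(\tau_F<\infty).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:supavg}, $U_{j,n}(\Wc_n)\le C_0\,u_n(\sigma_{j+1};\Wc_{j+1,n})$. Given $\Fc_{j+1}$, the last factor is distributed as $Z_{n-j-1}(s)$ for a free state $s$. This proves \eqref{eq:moment}.

If $W_i$ hits $F$ before time $\tau_n^i$, erase the part of $W_i$ before the hit. This can only increase $U_{j,n}$. Given the erased part, what remains is $k$ independent Brownian motions started in $\Bc_j$ and stopped on $\partial\Bc_n$. Apply \eqref{eq:moment} to them and sum over $i$.
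\end{proof}

\section{Loss of memory}\label{sec:memory}

From now on $\lambda>0$ is fixed. In this section we show that the one-step weight
\[
g_n(s):=Z_{n+1}(s)/Z_n(s)=\widetilde Z_1(s_n)\in[0,1]
\]
depends very little on $s$ when $n$ is large. Two states $s,s'$ with the same endpoints are always evolved with the same paths $W_1,\dots,W_k$, and we write $\uZ_n:=\min\{Z_n(s),Z_n(s')\}$.

\begin{proposition}[Loss of memory]\label{prop:memory}
There exist $\alpha\in(\lambda/2,\lambda)$ and $\rho\in(0,r(\lambda))$ such that
\[
\Ex\Big[\uZ_n^\alpha\,\big|g_n(s)^z-g_n(s')^z\big|\Big]\le C\rho^n
\]
for all $n\ge1$, all $z\in\Cb$ with $|z-\lambda|\le\lambda-\alpha$, and all states $s,s'$ with common endpoints $\vec x$.
\end{proposition}

The proof takes up Sections~\ref{ss:blocked}--\ref{ss:pfmemory}. We may assume $n\ge6$, and in these three subsections we set
\[
t:=\lfloor n/6\rfloor,\qquad m:=3t+1,\qquad U:=U_{0,n}(\Wc_n).
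\]

\subsection{Counting blocked points}\label{ss:blocked}

Let $0<\delta<1/4$. For $y\in\partial\Bc_j$, let $\gamma_y$ be the great circle of $\partial\Bc_j$ through $y$ and $o_j:=e^je_1$, with a fixed choice when $y=\pm o_j$. We call $y$ \emph{blocked} if $\Wc_n$ meets the tube $B(\gamma_y,\delta e^j)$. Define the following function of $\Wc_n$:
\[
b_n:=\Pf_0\big(W(\tau_j)\text{ is blocked for at least $t$ indices }j\in\{1,\dots,3t\}\big).
\]
Note that $W$ is not conditioned to avoid anything here.

\begin{lemma}\label{lem:blocked}
For every $L>0$ there is $\delta\in(0,1/4)$ such that $\Ex[b_n]\le ke^{-Lt}$ for all $n\ge6$ and $\vec x\in(\partial\Bc_0)^k$.
\end{lemma}

\begin{proof}
By Fubini's theorem we may freeze $W$. The tubes $F_j:=B(\gamma_{W(\tau_j)},\delta e^j)$, $1\le j\le3t$, are then deterministic. By \ref{F2}, $\CAP(F_j)=\chi e^j$, where $\chi=\chi(\delta)\to0$ as $\delta\to0$. Put $F_0:=\partial\Bc_0$. For $i\ne j$ we have $\dist(F_i,F_j)\ge e^{\max\{i,j\}}/4$. So a Brownian motion started in $F_i$ hits another tube $F_j$ with probability at most
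\[
4\chi\,e^{j-\max\{i,j\}}=4\chi\,e^{(j-i)/2}\,e^{-|j-i|/2}.
\]
If $\Wc_n$ meets $t$ tubes, then one of the $k$ paths visits $h:=\lceil t/k\rceil$ distinct tubes $F_{j_1},\dots,F_{j_h}$ in some order. Apply the strong Markov property at the successive visits and sum over $j_1,\dots,j_h$. The factors $e^{(j-i)/2}$ telescope to $e^{j_h/2}\le e^{3t/2}$. Therefore
\[
\Ex[b_n]\le k\,e^{3t/2}\Big(4\chi\sum_{d\in\mathbb Z\setminus\{0\}}e^{-|d|/2}\Big)^h\le k\,e^{3t/2}(16\chi)^h .
\]
It remains to choose $\delta$ with $16\chi\le e^{-k(L+3/2)}$.
\end{proof}

\subsection{Coupling at unblocked points}

The next lemma is a statement about a frozen obstacle. Let $E_n:=\{\Wc_{n,n+1}\cap\Bc_m=\varnothing\}$. On this event, $\Wc_n$ and $\Wc_{n+1}$ agree inside $\Bc_m$.

\begin{lemma}\label{lem:couple}
There is $c=c(\delta)\in(0,1)$ such that the following holds on $E_n$. There exists $\kappa\in[0,1]$, depending only on $\Wc_n$ and $\Wc_{n+1}$, such that every state $s$ with endpoints $\vec x$ satisfies
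\[
|Z_{n+1}(s)-\kappa Z_n(s)|\le3e^{-ct}U+6C_0b_n .
\]
\end{lemma}

\begin{proof}
Write $u:=u_n(\cdot\,;\Wc_n)$ and $v:=u_{n+1}(\cdot\,;\Wc_{n+1})$, so that $0\le v\le u$ on $\Bc_n$. By \eqref{eq:ZU} we may assume $U>0$.

\smallskip\noindent\textbf{Step 1: Compare $v$ with a multiple of $u$.}
Let $y\in\Bc_0$ with $u(y)>0$. Let $(Y_j)_{1\le j\le m}$ have the law of $(W(\tau_j))_{1\le j\le m}$ under $\Pf_y$ conditioned on $W[0,\tau_n]\cap\Wc_n=\varnothing$. Since the two obstacles agree inside $\Bc_m$, the strong Markov property at $\tau_m$ gives
\begin{equation}\label{eq:ratio}
v(y)/u(y)=\Ef\big[(v/u)(Y_m)\big].
\end{equation}
The sequence $(Y_j)$ is a Markov chain. From $w\in\partial\Bc_j$ it jumps into $V\subseteq\partial\Bc_{j+1}$ with probability $h_V(w)/u(w)$, where
\[
h_V(w):=\Pf_w\big(W(\tau_{j+1})\in V,\ W[0,\tau_n]\cap\Wc_n=\varnothing\big).
\]
Both $h_V$ and $u$ are harmonic in $\Bc_{j+1}^\circ\setminus\Wc_n$. If $w$ is unblocked and $u(w)>0$, then \ref{F3} along $\gamma_w$ gives $u(o_j)>0$ and
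\[
\frac{h_V(w)}{u(w)}\ge K^{-2}\,\frac{h_V(o_j)}{u(o_j)},\qquad K=K(\delta).
\]
So the transition laws from all unblocked points of $\partial\Bc_j$ share a component of mass $K^{-2}$. We can thus couple the chains coming from two points $y,y'\in\Bc_0$ so that, whenever both are unblocked, they merge at the next step with conditional probability at least $K^{-2}$. Once merged they stay together. Define $c$ by $e^{-c}=1-K^{-2}$.

By \ref{F1} at time $\tau_1$, replacing $\Pf_0$ by $\Pf_y$ in the definition of $b_n$ multiplies it by at most $C_0$. Hence the chain from $y$ is blocked at $t$ or more of the times $1,\dots,3t$ with probability at most $C_0b_n/u(y)$. If this happens to neither chain, there are at least $t$ opportunities to merge. Since $0\le v/u\le1$, \eqref{eq:ratio} yields
\[
\Big|\frac{v(y)}{u(y)}-\frac{v(y')}{u(y')}\Big|\le e^{-ct}+\frac{C_0b_n}{u(y)}+\frac{C_0b_n}{u(y')} .
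\]
Choose $y'$ with $u(y')\ge U/2$, put $\kappa:=v(y')/u(y')$, and multiply by $u(y)\le U$. We obtain
\begin{equation}\label{eq:vku}
|v-\kappa u|\le e^{-ct}U+3C_0b_n\qquad\text{on }\Bc_0,
\end{equation}
the bound being trivial where $u=0$.

\smallskip\noindent\textbf{Step 2: Add the initial obstacle.}
Let $s=(A,\mu,\vec x)$. We may assume $u_0(\mu;A)>0$. For $l\in\{n,n+1\}$, let $G_l:=\{\tau_A\le\tau_l,\ W[0,\tau_A]\cap\Wc_l=\varnothing\}$. For $y\in\Bc_0$, the strong Markov property at $\tau_A$ gives
\begin{align*}
u_n(y;A\cup\Wc_n)&=u(y)-\Ef_y[u(W(\tau_A));G_n],\\
u_{n+1}(y;A\cup\Wc_{n+1})&=v(y)-\Ef_y[v(W(\tau_A));G_{n+1}].
\end{align*}
The events $G_n$ and $G_{n+1}$ coincide outside $\{\tau_m<\tau_A<\infty\}$, which has probability at most $e^{-m}$ by \ref{F2}. On $A\subseteq\Bc_0$, both $v$ and $\kappa u$ take values in $[0,U]$. Hence
\begin{equation}\label{eq:withA}
\big|u_{n+1}(y;A\cup\Wc_{n+1})-\kappa\,u_n(y;A\cup\Wc_n)\big|\le2\sup_{\Bc_0}|v-\kappa u|+e^{-m}U .
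\end{equation}
Finally, $Z_l(s)=u_l(\pi;A\cup\Wc_l)$ for both values of $l$, where
\[
\pi:=\Pf_\mu\big(W(\tau_0)\in\cdot\,,\ W[0,\tau_0]\cap(A\cup\Wc_n)=\varnothing\big)\big/u_0(\mu;A)
\]
has mass at most one. Integrate \eqref{eq:withA} against $\pi$ and use \eqref{eq:vku}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:memory}}\label{ss:pfmemory}

\begin{proof}[Proof of Proposition~\ref{prop:memory}]
Let $\beta:=\min\{1,\lambda/2\}$. First choose $L$ with $e^{-L\beta/6}<r(\lambda)$. This fixes $\delta$ through Lemma~\ref{lem:blocked}, and then $c$ through Lemma~\ref{lem:couple}. By the continuity of $r$, we can next choose $\alpha\in(\lambda/2,\lambda)$ and $\rho$ such that
\begin{equation}\label{eq:rho}
\max\big\{e^{-c\beta/6}\,r(\alpha),\ e^{-L\beta/6}\big\}<\rho<r(\lambda).
\end{equation}

Write $g=g_n(s)$ and $g'=g_n(s')$. If $|z-\lambda|\le\lambda-\alpha$, then $\operatorname{Re}z\ge\alpha\ge\beta$, and so
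\[
|g^z-g'^z|\le|z|\,\Big|\int_g^{g'}x^{\beta-1}\,dx\Big|\le C|g-g'|^\beta .
\]
On $E_n$, Lemma~\ref{lem:couple} applied to $s$ and to $s'$ gives
\[
\uZ_n|g-g'|\le Z_n(s)|g-\kappa|+Z_n(s')|g'-\kappa|\le C(e^{-ct}U+b_n).
\]
Raise this to the power $\beta$ and use $\uZ_n\le U\le1$. Including the complement of $E_n$, we get
\[
\uZ_n^\alpha|g-g'|^\beta\le C\big(e^{-c\beta t}U^\alpha+b_n^\beta\big)+U^\alpha\mathbf 1_{E_n^c}.
\]
The variable $U$ is $\Fc_n$-measurable, and $\Pb_{\vec x}(E_n^c\mid\Fc_n)\le ke^{m-n}\le ke^{-t}$ by \ref{F2}. By \eqref{eq:moment} with exponent $\alpha$, Lemma~\ref{lem:blocked} and Jensen's inequality,
\[
\Ex\big[\uZ_n^\alpha|g-g'|^\beta\big]\le C\big(e^{-c\beta t}q_{n-1}(\alpha)+e^{-L\beta t}\big).
\]
By \eqref{eq:rho}, the right-hand side is at most $C\rho^n$.
\end{proof}

\subsection{The function space}

Fix $\alpha$ and $\rho$ as in Proposition~\ref{prop:memory}. For a bounded complex Borel function $f$ on states, define
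\[
[f]:=\sup_{n\ge1}\ \sup_{s,s'}\ \rho^{-n}\,\Ex\big[\uZ_n^\alpha\,|f(s_n)-f(s'_n)|\big],
\qquad \|f\|:=\|f\|_\infty+[f],
\]
where $s,s'$ range over pairs of states with common endpoints. Let $\Xc:=\{f:\|f\|<\infty\}$. The seminorm $[\,\cdot\,]$ is lower semicontinuous under uniform convergence, so $\Xc$ is a Banach space. We have $[1]=0$. Taking absolute values, real or imaginary parts, or positive or negative parts of a real function does not increase the norm.

\begin{lemma}\label{lem:DF}
For $|z-\lambda|\le\lambda-\alpha$ and $f\in\Xc$,
\begin{equation}\label{eq:DF}
[T_zf]\le\rho\,[f]+C\|f\|_\infty .
\end{equation}
In the interior of this disk, $z\mapsto T_z$ is a holomorphic family of bounded operators on $\Xc$.
\end{lemma}

\begin{proof}
With $g=g_n(s)$ and $g'=g_n(s')$, we have $T_zf(s_n)=\Ex[g^zf(s_{n+1})\mid\Fc_n]$, and likewise for $s'$. Since $\operatorname{Re}z\ge\alpha$,
\[
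|g^zf(s_{n+1})-g'^zf(s'_{n+1})|\le\min\{g,g'\}^\alpha\,|f(s_{n+1})-f(s'_{n+1})|+|g^z-g'^z|\,\|f\|_\infty .
\]
Multiply by $\uZ_n^\alpha$ and note that $\uZ_n\min\{g,g'\}\le\uZ_{n+1}$. The expectation is then at most $\rho^{n+1}[f]+C\rho^n\|f\|_\infty$, by Proposition~\ref{prop:memory}. This proves \eqref{eq:DF}.

As $\|T_zf\|_\infty\le\|f\|_\infty$, the operator norms of $T_z$ are bounded on the closed disk. For each $f$ and $s$, the function $z\mapsto T_zf(s)$ is holomorphic in $\{\operatorname{Re}z>0\}$. Its $j$th Taylor coefficient at $\lambda$, say $A_jf(s)$, is the average of $(z-\lambda)^{-j}T_zf(s)$ over the boundary of the disk. By Fubini's theorem, $\|A_jf\|\le C(\lambda-\alpha)^{-j}\|f\|$. Hence $T_z=\sum_j(z-\lambda)^jA_j$ converges in operator norm in the open disk.
\end{proof}

\section{A Harnack inequality for the transfer operator}\label{sec:harnack}

Write $T:=T_\lambda$. The goal of this section is to compare the values of a high power of $T$ at different states.

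\begin{proposition}\label{prop:harnack}
For every $\eps>0$ there exist an integer $a\ge1$ and $K<\infty$ such that, for all $m\ge4$, all non-negative $f\in\Xc$ and all states $s$,
\begin{equation}\label{eq:harnack}
\|T^{m+1}f\|_\infty\;T^21(s)\le K\,T^{m+a}f(s)+\eps\,q_{m-4}\|f\|_\infty+K\rho^m[f].
\end{equation}
\end{proposition}

Because of the factor $T^21(s)$ and the $\eps$-term, the inequality asks nothing of states in which $W$ is nearly trapped. This is why no separation lemma is required. We prove it by comparing both sides with the evolution of a free state.

\subsection{Restarting from a free state}

Let $s=(A,\mu,\vec x)$, let $a,m\ge1$ be integers, and put $n:=a+m$. At scale $a$, replace $s_a$ by the free state $s':=(\varnothing,\sigma_0,\vec x_a)$, and evolve $s'$ for $m$ steps using the same paths. Call the resulting state $s^*$. Its weight is
\[
Z^*:=\widetilde Z_m(s')=u_n(\sigma_a;\Wc_{a,n}).
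\]
By \eqref{eq:ZU} and \eqref{eq:supavg},
\begin{equation}\label{eq:dominate}
Z_n(s)\le C_0Z^* .
\end{equation}
Also $Z_n(s)\le\widetilde Z_m(s_a)$ by \eqref{eq:cocycle}. Hence $Z_n(s)^\lambda\le Z_n(s)^\alpha\le C\min\{\widetilde Z_m(s_a),\widetilde Z_m(s')\}^\alpha$. Conditioning on $\Fc_a$ and using the definition of $[f]$, we find
\begin{equation}\label{eq:restart}
\big|T^nf(s)-\Ex[Z_n(s)^\lambda f(s^*)]\big|\le C\rho^m[f],\qquad f\in\Xc .
\end{equation}

\subsection{Gluing along a polar curve}

The following lemma is an approximate converse of \eqref{eq:dominate}.

\begin{lemma}\label{lem:glue}
For every $a\ge2$ and $\eta>0$ there is $K<\infty$ such that, for all $m\ge4$ and all states $s$,
\[
Z_2(s)\,Z^*\,\mathbf 1\{\Wc_{2,n}\cap\Bc_1=\varnothing\}\le KZ_n(s)+R,
\]
where $R\ge0$ is a random variable with $\Ex[R^\lambda]\le\eta\,q_{m-4}$.
\end{lemma}

\begin{proof}
We may assume $u_0(\mu;A)>0$. Let $v:=u_n(\cdot\,;A\cup\Wc_n)$, and define a measure on $\partial\Bc_1$ by
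\[
\pi:=\Pf_\mu\big(W(\tau_1)\in\cdot\,,\ W[0,\tau_1]\cap(A\cup\Wc_n)=\varnothing\big)\big/u_0(\mu;A).
\]
Then $Z_n(s)=\int v\,d\pi$. Stopping $W$ at $\tau_0$ and using \ref{F1} gives $\pi\le C_0\sigma_1$. If $\Wc_{2,n}$ misses $\Bc_1$, then $\Wc_n$ and $\Wc_2$ agree inside $\Bc_1$, so the total mass of $\pi$ satisfies
\begin{equation}\label{eq:past}
Z_2(s)\,\mathbf 1\{\Wc_{2,n}\cap\Bc_1=\varnothing\}\le|\pi| .
\end{equation}

\smallskip\noindent\textbf{Step 1: Bound $Z^*$ by an average of $v$.}
Let $M:=U_{a+1,n}(\Wc_{a,n})$, so that $Z^*\le M$. A Brownian motion from $y\in\partial\Bc_{a+1}$ hits $\Bc_a$ with probability $e^{-1}$. Since $A\cup\Wc_n\subseteq\Bc_a\cup\Wc_{a,n}$, the strong Markov property at that hitting time gives
\[
u_n(y;\Wc_{a,n})\le v(y)+e^{-1}M .
\]
Taking the supremum over $y$ and using \eqref{eq:supavg}, we get
\begin{equation}\label{eq:future}
Z^*\le M\le2\sup_{\partial\Bc_{a+1}}v\le2C_0\int v\,d\sigma_{a+2}.
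\end{equation}

\smallskip\noindent\textbf{Step 2: Join the two spheres.}
For $y\in\partial\Bc_1$ and $y'\in\partial\Bc_{a+2}$, go radially from $y$ to $\partial\Bc_{a+2}$ and then along a shortest great-circle arc to $y'$. Let $F_{y,y'}$ be the $\delta$-sausage of this curve, for a new parameter $\delta\in(0,1/4)$. It lies in $\Bc_{a+3}$, at distance at least $1$ from $\Bc_0$. By \ref{F2}, its capacity is at most some $\chi=\chi(a,\delta)$, which tends to $0$ with $\delta$.

If $\Wc_n$ misses $F_{y,y'}$, then $v(y')\le K'v(y)$ by \ref{F3}, with $K'=K'(a,\delta)$. In any case $v(y')\le U:=U_{a+3,n}(\Wc_n)$. Integrating against $\pi(dy)\,\sigma_{a+2}(dy')$ gives
\begin{equation}\label{eq:join}
|\pi|\int v\,d\sigma_{a+2}\le K'Z_n(s)+C_0\,p\,U,
\qquad
p:=(\sigma_1\otimes\sigma_{a+2})\{(y,y'):\Wc_n\cap F_{y,y'}\ne\varnothing\}.
\end{equation}
Together, \eqref{eq:past}--\eqref{eq:join} give the asserted inequality with $K=2C_0K'$ and $R=2C_0^2\,pU$.

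\smallskip\noindent\textbf{Step 3: Bound the error.}
By Lemma~\ref{lem:rare}, \ref{F2} and Fubini's theorem,
\[
\Ex[U^\lambda]\le Cq_{m-4}\qquad\text{and}\qquad\Ex[p\,U^\lambda]\le C\chi\,q_{m-4}.
\]
Since $0\le p\le1$, we have $p^\lambda\le\chi^{\lambda/2}+\chi^{-1/2}p$. Hence $\Ex[R^\lambda]\le C(\chi^{\lambda/2}+\chi^{1/2})\,q_{m-4}$, which is at most $\eta\,q_{m-4}$ for small $\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:harnack}}

\begin{proof}[Proof of Proposition~\ref{prop:harnack}]
Consider the average over free states
\[
I:=\int T^mf(\varnothing,\sigma_0,\vec y)\,\sigma_0^{\otimes k}(d\vec y).
\]
Apply \eqref{eq:restart} and \eqref{eq:dominate} with $a=1$, and bound the density of $\vec x_1$ by \ref{F1}. This gives
\begin{equation}\label{eq:upper}
\|T^{m+1}f\|_\infty\le CI+C\rho^m[f].
\end{equation}

Now take $a$ large, let $n=a+m$, and set
\[
J:=\Ex\big[Z_2(s)^\lambda\,(Z^*)^\lambda f(s^*);\ \Wc_{2,n}\cap\Bc_1=\varnothing\big].
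\]
We first bound $J$ from below. The conditional expectation
\[
\Ex\big[(Z^*)^\lambda f(s^*);\ \Wc_{a,n}\cap\Bc_1=\varnothing\ \big|\ \Fc_a\big]
\]
is a non-negative function $\psi(\vec x_a)$. Since $Z^*\le U_{a,n}(\Wc_{a,n})$, we may apply \eqref{eq:rare} to the paths after the times $\tau_a^i$, with $j=a$ and $F=\Bc_1$. This yields
\[
\psi(\vec y)\ge T^mf(\varnothing,\sigma_0,\vec y)-Ce^{-a}q_{m-1}\|f\|_\infty .
\]
For a Brownian motion started on $\partial\Bc_2$, consider the law of $W(\tau_a)$ restricted to $\{\tau_a<\tau_{\Bc_1}\}$. By \ref{F1}, \ref{F2} and the strong Markov property at $\tau_{\Bc_1}$, its density with respect to $\sigma_a$ is at least $1-e^{-1}-o(1)$, uniformly as $a\to\infty$. We take $a$ large enough that this exceeds $1/2$. Conditioning on $\Fc_a$ and then on $\Fc_2$, we obtain
\begin{equation}\label{eq:Jlow}
J\ge2^{-k}\,T^21(s)\int\psi\,d\sigma_0^{\otimes k}
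\ge2^{-k}\,T^21(s)\,\big(I-Ce^{-a}q_{m-1}\|f\|_\infty\big).
\end{equation}

In the other direction, Lemma~\ref{lem:glue} with $\eta=e^{-a}$ and \eqref{eq:restart} give
\begin{equation}\label{eq:Jup}
J\le(2K)^\lambda\big(T^{m+a}f(s)+C\rho^m[f]\big)+2^\lambda e^{-a}q_{m-4}\|f\|_\infty .
\end{equation}
Combine \eqref{eq:upper}--\eqref{eq:Jup}, using $T^21\le1$ and $q_{m-1}\le q_{m-4}$. The result is \eqref{eq:harnack}, with a new $K=K(a)$ and with $Ce^{-a}$ in place of $\eps$. As $C$ does not depend on $a$, the proposition follows.
\end{proof}

\section{Analyticity}\label{sec:analytic}

No further estimates on Brownian motion are needed. In Section~\ref{ss:gap} we derive a spectral gap from \eqref{eq:DF} and \eqref{eq:harnack}, and in Section~\ref{ss:final} we conclude.

\subsection{The spectral gap}\label{ss:gap}

Put $P:=T/r(\lambda)$ and $\theta:=\rho/r(\lambda)<1$.

\begin{proposition}\label{prop:gap}
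There exist a bounded linear functional $\ell$ on $\Xc$ and a non-negative $h\in\Xc$ such that
\[
\ell\circ P=\ell,\qquad Ph=h,\qquad \ell(1)=\ell(h)=1,
\]
and the restriction of $P$ to $\ker\ell$ has spectral radius less than $1$. Moreover, $h(s)>0$ whenever $T^21(s)>0$.
\end{proposition}

\begin{proof}
Let $Q_n:=\|P^n1\|_\infty$, so that $Q_n\ge1$ and $Q_n^{1/n}\to1$. There are four steps.

\smallskip\noindent\textbf{Step 1: Construct $\ell$.}
For $0<t<1$, let $G_t:=\sum_{n\ge0}t^nP^n$, acting on bounded Borel functions, and let $M_t:=\|G_t1\|_\infty$. We have
\[
tPG_t1=G_t1-1\le(1-1/M_t)\,G_t1 .
\]
Iterating and using $G_t1\ge1$ gives $t^nQ_n\le(1-1/M_t)^nM_t$ for all $n$. Hence $M_t\ge1/(1-t)$. Choose a state $s^t$ with $G_t1(s^t)\ge M_t/2$, and let $\ell_t(f):=G_tf(s^t)/G_t1(s^t)$. This is a positive functional with $\ell_t(1)=1$, and
\[
|t\,\ell_t(Pf)-\ell_t(f)|\le2(1-t)\|f\|_\infty .
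\]
Let $\ell$ be a weak-$*$ cluster point of $\ell_t$ as $t\uparrow1$. Then $\ell$ is positive, $\ell(1)=1$, $|\ell(f)|\le\|f\|_\infty$, and $\ell\circ P=\ell$.

\smallskip\noindent\textbf{Step 2: The powers of $P$ are bounded.}
Divide \eqref{eq:harnack} by $r(\lambda)^{m+3}$ and rename the constants. For every $\eps>0$ there are $a$ and $K$ such that, for $m\ge4$ and $0\le f\in\Xc$,
\begin{equation}\label{eq:H1}
\|P^{m+1}f\|_\infty\,P^21\le KP^{m+a}f+\eps\,Q_{m-4}\|f\|_\infty+K\theta^m[f].
\end{equation}
Take $f=1$ and $\eps=1/2$, and apply $\ell$. This gives $Q_{m+1}\le K+Q_{m-4}/2$, so $(Q_n)$ is bounded. Iterating \eqref{eq:DF} now yields
\begin{equation}\label{eq:DFn}
\|P^nf\|\le\theta^n[f]+C\|f\|_\infty .
\end{equation}
In particular, the operator norms of the $P^n$ on $\Xc$ are bounded by some $B<\infty$.

We can now simplify \eqref{eq:H1} by choosing $m$ large after $K$. For every $\eps>0$ there are integers $N,N'\ge1$ and a constant $K\ge1$ such that
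\begin{equation}\label{eq:H2}
\|P^{N'}f\|_\infty\,P^21\le KP^Nf+\eps\|f\|\qquad\text{for all }0\le f\in\Xc .
\end{equation}

\smallskip\noindent\textbf{Step 3: Contraction on $\ker\ell$.}
Let $f\in\ker\ell$ be real. Then $\|P^{N'}f^\pm\|_\infty\ge\ell(f^\pm)=\ell(|f|)/2$. Applying \eqref{eq:H2} to $f^+$ and to $f^-$ gives
\[
K\min\{P^Nf^+,P^Nf^-\}\ge\tfrac12\,\ell(|f|)\,P^21-\eps\|f\| .
\]
Since $|P^Nf|=P^N|f|-2\min\{P^Nf^+,P^Nf^-\}$, it follows that
\begin{equation}\label{eq:doeblin}
\ell(|P^Nf|)\le(1-1/K)\,\ell(|f|)+2\eps\|f\|/K .
\end{equation}

Let $S$ be the set of real $f\in\ker\ell$ with $\|f\|\le1$, and let $d_n:=\sup_{f\in S}\ell(|P^nf|)\le B$. Applying \eqref{eq:doeblin} to $P^nf$ gives $d_{n+N}\le(1-1/K)d_n+2\eps B/K$. Thus $\limsup d_n\le2\eps B$ for every $\eps$, that is, $d_n\to0$.

Next, use \eqref{eq:H2} for $|P^nf|$ and apply $\ell$. For $f\in S$ this gives
\[
\|P^{N'+n}f\|_\infty\le Kd_n+\eps B .
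\]
Hence $\sup_{f\in S}\|P^nf\|_\infty\to0$. By \eqref{eq:DFn}, $\|P^{2n}f\|\le\theta^nB+C\|P^nf\|_\infty$, which tends to $0$ uniformly on $S$. Splitting into real and imaginary parts, we see that some power of $P$ has norm less than $1$ on $\ker\ell$.

\smallskip\noindent\textbf{Step 4: Construct $h$.}
Since $P1-1\in\ker\ell$, the differences $P^{n+1}1-P^n1$ decay exponentially in $\Xc$. So $h:=\lim P^n1$ exists in $\Xc$, and it satisfies $h\ge0$, $Ph=h$ and $\ell(h)=1$. If $h(s)=0$, then \eqref{eq:H2} gives $\|h\|_\infty P^21(s)\le\eps\|h\|$ for every $\eps>0$, and therefore $T^21(s)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:final}

We use the following standard perturbation theorem \cite[Sections IV.3 and VII.1.3]{Kato}. Let $z\mapsto T_z$ be a holomorphic family of bounded operators on a complex Banach space, defined near $\lambda$. Suppose that the spectrum of $T_\lambda$ consists of an algebraically simple eigenvalue of modulus greater than $r'$ and a subset of $\{|w|<r'\}$. Then the same holds for $T_z$ when $z$ is near $\lambda$, and the simple eigenvalue $\Lambda(z)$ is holomorphic in $z$.

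\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first identify the exponent. By \eqref{eq:original} and Proposition~\ref{prop:gap},
\[
r(\lambda)^{-n}\,\Eb[Z_n^\lambda]=\Eb[P^n1(\mathsf s)]\longrightarrow\Eb[h(\mathsf s)].
\]
The limit is positive, because $h>0$ wherever $T^21>0$, and $\Eb[T^21(\mathsf s)]=\Eb[Z_2^\lambda]>0$ by \eqref{eq:positive}. As $\lambda$ was arbitrary,
\[
\xi_3(k,\lambda)=-\log r(\lambda)\qquad\text{for all }\lambda>0 .
\]

Fix $\lambda$ again, together with its space $\Xc$. Proposition~\ref{prop:gap} gives the invariant decomposition $\Xc=\Cb h\oplus\ker\ell$. It shows that $r(\lambda)$ is an algebraically simple eigenvalue of $T_\lambda$, and that the rest of the spectrum lies in a disk of smaller radius. By Lemma~\ref{lem:DF} the perturbation theorem applies. So for $z$ near $\lambda$, the spectral radius of $T_z$ on $\Xc$ equals $|\Lambda(z)|$, where $\Lambda$ is holomorphic and $\Lambda(\lambda)=r(\lambda)>0$.

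Let $z$ be real and close to $\lambda$. An eigenfunction for $\Lambda(z)$ is bounded, so $|\Lambda(z)|^n\le q_n(z)$ for all $n$, and hence $|\Lambda(z)|\le r(z)$. Conversely, $1\in\Xc$ and $q_n(z)\le\|T_z^n1\|$, so $r(z)\le|\Lambda(z)|$. Therefore
\[
\xi_3(k,z)=-\log|\Lambda(z)|=-\operatorname{Re}\log\Lambda(z)
\]
for real $z$ near $\lambda$. The right-hand side is real analytic, which proves the theorem.
\end{proof}

\end{document}
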